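\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e_3}
\newcommand{\core}{\mathrm{core}}
\newcommand{\mac}{\mathrm{mac}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}

\title{Quantum soliton trains in the Jaynes-Cummings-Gaudin model:\\
focus-focus singularities beyond the Ehrenfest time.}
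\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the quantum evolution of the Jaynes-Cummings-Gaudin model, started at an equilibrium with $m$ focus-focus modes, up to any fixed multiple of the Ehrenfest time. The number of spins may be fixed or tend to infinity. All multi-time correlation functions of macroscopic observables converge to those of a train of classical solitons whose coordinates are explicit operators on $L^2(\C^m)$. The constants in these operators are the symplectic invariants of the singularity. Successive bursts of one mode do not commute, even in the classical limit. The result also holds for the reduced BCS Hamiltonian started in the Fermi sea.
\end{abstract}

\tableofcontents

\section{Introduction}

The correspondence between quantum and classical motion goes back to Ehrenfest. It was made rigorous by Hepp \cite{Hepp}, and by Hepp and Lieb \cite{HL} for mean field models, where $\hbar$ is the inverse of the number of particles. General theorems extend it up to a limited multiple of
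$$T=\log(1/\hbar),$$
see e.g.\ \cite{BR}. The limitation matters most at an unstable equilibrium. A classical system placed there stays at rest. The quantum system has fluctuations of size $\sqrt\hbar$, which become macroscopic at the {\em Ehrenfest time}, proportional to $T$. All the visible motion takes place from that time on.

We shall consider this problem for the Jaynes-Cummings-Gaudin model, in which $n$ spins interact with one oscillator. Its unstable equilibria describe inverted atoms in a cavity, or a Fermi gas after the pairing interaction is switched on. They are focus-focus singularities. Babelon and Dou\c{c}ot \cite{BD} studied their classical geometry when $n=2m-1$ and there are $m$ focus-focus pairs. They used the solitons of \cite{Y08} as coordinates on the singular fiber, and computed the leading symplectic invariants in the sense of V\~u Ng\d{o}c \cite{VN03}. The physical question behind this geometry, studied for one spin by Babelon, Cantini and Dou\c{c}ot \cite{BCD}, is how the {\em quantum} system evolves from such a state.

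We answer it on the whole logarithmic time scale (Theorem \ref{main}). A mode with linear growth rate $2\gamma_j$ bursts near the times $(k+\frac12)T/2\gamma_j$, $k=0,1,2,\dots$. At each moment the system is on a classical $m$-soliton whose coordinates are operators. From one burst to the next, the coordinate of the mode is conjugated by an inversion followed by a Fourier transform, and the other coordinates are multiplied by the non diagonal invariants of \cite{BD}. The theorem covers finitely many large spins as well as $n\to\infty$ spins $\frac12$ with different energies.

For one large spin, aperiodic pulses were found numerically and by WKB methods in \cite{BP,BCD,Keeling}. That vacuum fluctuations make the delay of the first pulse random is familiar from superfluorescence \cite{Haake}. For many spins the available theory is the mean field one \cite{BLS,YTA,YDGF}, in which the instability has to be seeded by hand; see \cite{Maruko} for a recent cavity experiment. The closest rigorous results we know concern one degree of freedom near a hyperbolic point \cite{DBR,Paul,Lablee}. In particular, Paul \cite{Paul} found that a wave packet is rebuilt after each homoclinic loop by an inversion and a Fourier transform. Our operator $\FF_j$ is the focus-focus analogue of his. Its Gamma function multiplier is the one in the singular Bohr-Sommerfeld rules of \cite{VN00}. We know of no earlier result which follows an inhomogeneous many-body system through repeated passages near an unstable equilibrium.

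Microlocal normal forms are not available uniformly in $n$, so the proof combines two exact structures instead. The first is the algebra of the quantum Lax vector at the roots of the classical Bethe equation. It lets us carry observables from the scale $\sqrt\hbar$ to the scale $1$ with integrable errors. The second is the soliton formula, whose $2^m$ asymptotic sectors tell us how these two scales are glued. The first step borrows from the propagation observables of scattering theory \cite{SS} and from two-microlocal analysis \cite{AFM}. The method gives no rate of convergence, and says nothing about times much longer than $T$.

The paper is organized as follows. Section \ref{model} defines the model and its equilibria. Section \ref{vicinity} introduces the normal coordinates and flows, and Section \ref{solitons} the solitons. Section \ref{results} states the theorem and some consequences. Section \ref{proof} proves it, using three estimates established in the Appendices.

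\section{The Jaynes-Cummings-Gaudin model}\label{model}

\subsection{Basic definitions and integrability}

In the frame rotating with the oscillator, the Hamiltonian is
$$H=\sum_{i=1}^n2\epsilon_is_i^3+\sum_{i=1}^n(b^\dagger s_i^-+b\,s_i^+),\qquad [b,b^\dagger]=\hbar,\quad [s_i^a,s_i^b]=i\hbar\,\epsilon_{abc}s_i^c .$$
Here $\bs_i/\hbar$ is a spin of size $S_i$, and $s_i^\pm=s_i^1\pm is_i^2$. Put $\bb=\frac12(b+b^\dagger,\,ib-ib^\dagger,\,0)$ and let $\be$ be the third unit vector. The Lax vector is
$$\bL(\lambda)=2\lambda\be+2\bb+\sum_i\frac{\bs_i}{\lambda-\epsilon_i}.$$
We write $A=L^3$, $B=L^1-iL^2$, $C=L^1+iL^2$, and speak in the same way of the $B$ and $C$ components of any vector. One has
\begin{equation}\label{comm}
[L^a(\lambda),L^b(\mu)]=-i\hbar\,\epsilon_{abc}\frac{L^c(\lambda)-L^c(\mu)}{\lambda-\mu}.
\end{equation}
The operators $\Lambda(\lambda)=\bL(\lambda)\cdot\bL(\lambda)$ commute with one another, with $H$, and with $\mathsf N=b^\dagger b+\sum s_i^3$ \cite{Gaudin}. Let $\partial_G=\frac i\hbar[G,\cdot\,]$. With symmetrized operator products,
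\begin{equation}\label{lax}
\partial_H\bL(\lambda)=2(\lambda\be+\bb)\times\bL(\lambda),\qquad
\partial_{\Lambda(\mu)}\bL(\lambda)=\frac{2\,\bL(\mu)\times\bL(\lambda)}{\mu-\lambda}.
\end{equation}

A {\em macroscopic observable} $Q$ is a polynomial in $b$, $b^\dagger$ and the components of $\bs[f]=\sum_if(\epsilon_i)\bs_i$, with $f$ continuous. The coefficients and the functions $f$ may depend on $\hbar$, provided they converge uniformly. The commutator of two such observables is $\hbar$ times a third. We write $Q(t)=e^{itH/\hbar}Qe^{-itH/\hbar}$.

\subsection{Critical points}

Choose signs $e_i=\pm1$. Let $\Psi$ be the unit vector with $b\Psi=0$ and $s_i^3\Psi=\hbar e_iS_i\Psi$. Then $A(\lambda)\Psi=a_\hbar(\lambda)\Psi$, where
$$a_\hbar(\lambda)=2\lambda+\sum_i\frac{\hbar e_iS_i}{\lambda-\epsilon_i}.$$
We let $\hbar\to0$ along a sequence, with $n$, $\epsilon_i$, $S_i$, $e_i$ depending on $\hbar$, under two assumptions.
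\begin{itemize}
\item[(H1)] The $\epsilon_i$ lie in a fixed interval $[-W,W]$, and the measures $\sum_{e_i=\pm1}\hbar S_i\delta_{\epsilon_i}$ converge weakly to finite measures $\rho^\pm$. We set $\nu=\rho^+-\rho^-$.
\item[(H2)] The classical Bethe equation $a(E)=0$, where $a(\lambda)=2\lambda+\int\frac{d\nu(\epsilon)}{\lambda-\epsilon}$, has finitely many roots $E_1,\dots,E_m$ with $\gamma_j=\Im E_j>0$. They are simple, and $m\ge1$.
\end{itemize}
The setting of \cite{BD} is $n=2m-1$ and $\hbar S_i\to s$. The thermodynamic limit is $S_i=\frac12$ and $\hbar=1/n$.

For small $\hbar$, the function $a_\hbar$ has one simple root near each $E_j$. In formulae at finite $\hbar$, the symbols $a$, $E_j$, $\gamma_j$ refer to $a_\hbar$ and to these roots. We abbreviate $a'_j=a'(E_j)$.

\section{The vicinity of an unstable fixed point}\label{vicinity}

\subsection{Normal coordinates}

Set
$$Y_j=\frac{\bL(E_j)}{a_j'},\qquad N_j=\frac{\bL'(E_j)}{a_j'},\qquad z_j=\frac{B(E_j)}{a_j'\sqrt\hbar},\qquad w_j=\frac{C(E_j)}{2\sqrt\hbar}.$$
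If $A$ is replaced by $a$ in the right-hand side of eq.~(\ref{comm}), then $[z_j,w_k]=\delta_{jk}$ and $[w_k^\dagger,z_j^\dagger]=\delta_{jk}$, and the other commutators of these operators and their adjoints vanish. These relations are realized on $L^2(\C^m)$, with $z_j$ the coordinate and $w_j=-\partial/\partial z_j$. We use the same letters for the two sets of operators.

The operator $B(\lambda)/\sqrt\hbar$ is the sum of a part which kills $\Psi$ and a part whose adjoint kills $\Psi$. On vectors with a bounded number of excitations over $\Psi$, these parts are bounded, their commutators are scalars up to $O(\hbar)$, and $A-a=O(\hbar)$. So moments in $\Psi$ obey Wick's rule in the limit, as in the quantum central limit theorem \cite{GvW}. One finds $\langle BB\rangle=0$ and
\begin{equation}\label{cov}
\frac{\langle B(\lambda)B(\mu)^\dagger\rangle}{\hbar}\to4+\int\frac{2\,d\rho^-}{(\lambda-\epsilon)(\bar\mu-\epsilon)},\qquad
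\frac{\langle B(\mu)^\dagger B(\lambda)\rangle}{\hbar}\to\int\frac{2\,d\rho^+}{(\lambda-\epsilon)(\bar\mu-\epsilon)}.
\end{equation}
Since $w_j^\dagger=B(\bar E_j)/2\sqrt\hbar$, these covariances define a centered Gaussian density matrix $\varrho$ on $L^2(\C^m)$.

\subsection{Generators of normal flows}

The operators $c_j=i\Lambda(E_j)/2a_j'$ and their adjoints commute. The normal flows are
$$U(\tau)=\exp\Big(-\frac i\hbar\sum_j(\tau_jc_j+\bar\tau_jc_j^\dagger)\Big),\qquad\tau\in\C^m .$$
By eq.~(\ref{lax}),
\begin{equation}\label{normal}
\partial_{c_j}\bL(\lambda)=\frac{iY_j\times\bL(\lambda)}{E_j-\lambda},\qquad
\partial_{c_j^\dagger}\bL(\lambda)=-\frac{iY_j^\dagger\times\bL(\lambda)}{\bar E_j-\lambda},\qquad
\partial_{c_j}Y_j=iN_j\times Y_j .
\end{equation}
With $K_j=c_j+c_j^\dagger$ we split the Hamiltonian into commuting pieces,
\begin{equation}\label{split}
H=\sum_j2\gamma_jK_j+H_0 .
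\end{equation}
The first term contains all the exponential instability.

\section{Normal flows on the singular torus}\label{solitons}

A classical state $x$ consists of a number $b$ and a real vector valued measure $\bs$ on $[-W,W]$. It is determined by its Lax vector, and a macroscopic observable has a value $Q(x)$ on it. The equilibrium $x_0$ is the state with $\bL=a\be$. The normal flows act on classical states by eq.~(\ref{normal}).

We write the solitons of \cite{Y08,BD} in the dressing form of \cite{ZS}, which makes sense for any $\nu$. Let
$$\beta_j(\lambda)=\frac{\lambda-E_j}{\lambda-\bar E_j},\qquad\beta=\prod_j\beta_j .$$
For $X\in(\C P^1)^m$ there is a unique rational $2\times2$ matrix $g(\lambda)$, holomorphic for $\Im\lambda\ge0$ and unitary on $\mathbb R$, such that $g(\infty)=1$, $\det g=\beta$, and $g(E_j)$ kills $v_j=(X_j,1)^t$. It is the Blaschke-Potapov product
$$g(\lambda)=1-\sum_{j,k}\frac{v_j(M^{-1})_{jk}v_k^\dagger}{\lambda-\bar E_k},\qquad M_{kj}=\frac{v_k^\dagger v_j}{E_j-\bar E_k},$$
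and it is smooth on $(\C P^1)^m$. Define $\bn$ by $\bn\cdot\vec\sigma=g\sigma^3g^{-1}$. The zeros of $a$ cancel the simple poles of $\bn$, so $a\bn$ is the Lax vector of a classical state $x(X)$, with
$$b=2\sum_{j,k}X_j(M^{-1})_{jk},\qquad d\bs=\bn(\epsilon)\,d\nu(\epsilon),\qquad Y_j=\operatorname{Res}_{E_j}\bn .$$
We put $Q^\sol(X)=Q(x(X))$. This function is continuous on $(\C P^1)^m$.

The normal flows act on solitons by $X_j\to e^{\tau_j}X_j$. Indeed, let only $X_j$ vary. Then $g(\lambda;e^\tau X_j)\,e^{\tau\sigma^3/2}g(\lambda;X_j)^{-1}$ is holomorphic at $E_j$, and $g(\lambda;e^\tau X_j)g(\lambda;X_j)^{-1}$ is holomorphic at the other $E_k$. Together with unitarity this gives
$$dg\,g^{-1}=-\frac{Y_j\cdot\vec\sigma}{2(\lambda-E_j)}\,d\tau+\frac{\bar Y_j\cdot\vec\sigma}{2(\lambda-\bar E_j)}\,d\bar\tau,$$
and eq.~(\ref{normal}) follows.

The second column of $g(E_j)$ is $-X_j$ times the first. Hence, with $g$ evaluated at $E_j$,
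\begin{equation}\label{residue}
Y_j\cdot\vec\sigma=\frac{2X_j}{\beta'(E_j)}\binom{g_{11}}{g_{21}}(-g_{21},\,g_{11})=\frac{2}{X_j\beta'(E_j)}\binom{g_{12}}{g_{22}}(-g_{22},\,g_{12}).
\end{equation}
Take $X\in(\C^*)^m$ and signs $\eta_j=\pm1$, and follow the trajectory $(e^{-\eta_jv}X_j)_j$ as $v\to\infty$. Then $g\to\operatorname{diag}(\beta_-,\beta_+)$, where $\beta_\pm=\prod_{\eta_l=\pm1}\beta_l$. So the state tends to $x_0$. Moreover $e^vY_j$ tends to a vector with only a $B$ component if $\eta_j=1$, and only a $C$ component if $\eta_j=-1$. This component is
\begin{equation}\label{zeta}
\zeta_j(X)=\frac{2\beta_-(E_j)^2}{\beta'(E_j)}\,X_j\quad(\eta_j=1),\qquad
\zeta_j(X)=-\frac{2\beta_+(E_j)^2}{\beta'(E_j)\,X_j}\quad(\eta_j=-1).
\end{equation}
In particular $X\mapsto x(X)$ is injective on $(\C^*)^m$.

\section{Quantum soliton trains}\label{results}

\subsection{The main result}

Let $\Phi_j=8\gamma_j^2a_j'$, and let $\FF_j$ act on the variable $z_j$ by
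$$(\FF_j\psi)(z)=\frac{|\Phi_j|}{\pi}\int_\C e^{-2i\Im(\Phi_jz/z')}\,\psi(z')\,\frac{d^2z'}{|z'|^2}.$$
This is the inversion $z'\mapsto\Phi_j/z'$ followed by the Fourier transform. It is unitary, it commutes with complex dilations, and $\FF_j^{-1}w_j\FF_j=\Phi_j/z_j$. For $t\ge0$ let $k_j=\lfloor2\gamma_jt/T\rfloor$ and
\begin{equation}\label{X}
\hat X_j(t)=\frac{\beta'(E_j)}2\;\hbar^{k_j+1/2}\,e^{-2iE_jt}\;\prod_{l\ne j}\Big(\frac{E_j-E_l}{E_j-\bar E_l}\Big)^{2k_l}\;\FF_j^{-k_j}z_j\FF_j^{k_j}.
\end{equation}
At a given time these are commuting normal operators, so $Q^\sol(\hat X(t))$ is defined by the spectral theorem.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. For any $C_0>0$ and any macroscopic observables $Q_1,\dots,Q_r$,
$$\big\langle\Psi,Q_1(t_1)\cdots Q_r(t_r)\Psi\big\rangle-\Tr\Big(\varrho\;Q_1^\sol(\hat X(t_1))\cdots Q_r^\sol(\hat X(t_r))\Big)\longrightarrow0$$
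as $\hbar\to0$, uniformly for $t_1,\dots,t_r\in[0,C_0\log(1/\hbar)]$.
\end{theorem}

The squared ratios in eq.~(\ref{X}) are the non diagonal invariants of \cite{BD}. For $n=2m-1$, the diagonal invariant computed there equals $-2i\bar\Phi_j$.

\subsection{One unstable mode}

Let $m=1$. The soliton is $b=4i\gamma X/(1+|X|^2)$. Let $p=-i(|z|\partial_{|z|}+1)$ and $\ell=-i\partial_{\arg z}$ be the generators of dilations and rotations. Weber's integral for Bessel functions gives $\FF=e^{i\varphi(p,\ell)}$, where
$$\varphi(p,\ell)=p\log|\Phi|-2\arg\Gamma\Big(\frac{1+|\ell|+ip}2\Big)+\text{a function of }\ell .$$
Thus $\chi_k=\FF^{-k}\log|z|\,\FF^k=\log|z|-k\,\partial_p\varphi$, and the theorem gives
$$\langle\Psi,(b^\dagger b)(t)\Psi\rangle=4\gamma^2\Tr\Big(\varrho\,\cosh^{-2}\big(2\gamma t-(k+\tfrac12)T-\log4\gamma+\chi_k\big)\Big)+o(1).$$
The interval between two bursts is therefore the operator
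$$\frac1{2\gamma}\Big(\log\frac{|\Phi|}\hbar-\Re\frac{\Gamma'}\Gamma\Big(\frac{1+|\ell|+ip}2\Big)\Big).$$
The classical period has $\log|(\ell+ip)/2|$ in place of the digamma function. For $n$ inverted atoms at resonance, $\gamma=\frac12$, $\Phi=8$, and $\varrho$ is the pure state proportional to $e^{-2|z|^2}$.

No classical random process, such as the truncated Wigner approximation, reproduces these correlation functions:

\begin{corollary}
Let $m=1$, $t_1=(T/2+u)/2\gamma$ and $t_2=(3T/2+v)/2\gamma$. There are $u,v\in\mathbb R$ such that
$$\lim_{\hbar\to0}\big\|[(b^\dagger b)(t_1),(b^\dagger b)(t_2)]\Psi\big\|>0 .$$
\end{corollary}

\begin{proof}
The limit is the Hilbert-Schmidt norm of $[f(\chi_0+u),f(\chi_1+v)]\varrho^{1/2}$, where $f$ is a translate of $4\gamma^2\cosh^{-2}$. Suppose that it vanishes for all $u,v$. Since $\hat f$ has no zero, Fourier transformation in $u,v$ gives $[e^{i\alpha\chi_0},e^{i\alpha'\chi_1}]\varrho^{1/2}=0$ for all $\alpha,\alpha'$. Up to a unitary factor on the left, this commutator is the multiplication by
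$$e^{i\varphi(p)-i\varphi(p+\alpha')}-e^{i\varphi(p+\alpha)-i\varphi(p+\alpha+\alpha')}.$$
So for some $\ell$ we would have $\partial_p^2\varphi=0$ on a set of $p$ of positive measure. But $\varphi$ is analytic in $p$ and not affine.
\end{proof}

\subsection{The BCS Hamiltonian}

Remove the oscillator, put $\mathbf S=\sum\bs_i$, and take $H=\sum2\epsilon_is_i^3-\mathsf g\,((S^1)^2+(S^2)^2)$ with $\mathsf g\neq0$. Replace $2\lambda\be+2\bb$ by $-\be/\mathsf g$ in $\bL$, and $2\lambda$ by $-1/\mathsf g$ in $a$. Then eqs.~(\ref{comm}) and (\ref{lax}) hold with $\bb=-\mathsf g(S^1,S^2,0)$, and $\mathsf N=S^3$ is conserved. The proof below applies without change. So Theorem \ref{main} holds for this Hamiltonian, with the term $4$ omitted in eq.~(\ref{cov}).

For the Fermi sea $d\nu=-\nu_0\operatorname{sgn}(\epsilon)\,d\epsilon$ with $\mathsf g>0$, one has $a=-1/\mathsf g+\nu_0\log(1-W^2/\lambda^2)$. There is one root, $E=iW(e^{1/\mathsf g\nu_0}-1)^{-1/2}$. We obtain the quantum form of the soliton train of \cite{BLS}, with no seed added.

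\section{Proof of the theorem}\label{proof}

It suffices to prove convergence for arbitrary sequences $t_i(\hbar)\le C_0T$, along an arbitrary free ultrafilter. All limits in $\hbar$ are now taken along it. A parameter is called {\em fixed} if it does not depend on $\hbar$.

\subsection{The Hilbert space at $\hbar=0$}

Let $\HH^{(r)}_\hbar$ be the sum of the eigenspaces of $\mathsf N$ whose eigenvalue is within $r\hbar$ of that of $\Psi$. It is finite dimensional, and on it $b^\dagger b\le2\sum\hbar S_i+r\hbar$. Each operator below shifts $\mathsf N$ by a bounded number of steps. Operator bounds always refer to restrictions to these spaces, for $r$ fixed and $\hbar$ small. Thus macroscopic observables are $O(1)$, with bounds independent of $r$.

Let $\DD$ be the space of bounded families $\phi_\hbar\in\HH^{(r)}_\hbar$, for some $r$, such that
\begin{equation}\label{window}
\|(\Lambda(\lambda)-a(\lambda)^2)\phi_\hbar\|=O(\hbar)\quad\text{locally uniformly in }\lambda\notin[-W,W].
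\end{equation}
Let $\HH$ be its Hausdorff completion for the scalar product $\lim\langle\phi_\hbar,\phi'_\hbar\rangle$. By Section \ref{vicinity}, $\DD$ contains $\Psi$ and its images under polynomials in $Y_j/\sqrt\hbar$, $Y_j^\dagger/\sqrt\hbar$. It is stable under macroscopic observables. It is also stable under $U(\tau)$ and $e^{-itH_0/\hbar}$ for {\em arbitrary} $\hbar$-dependent times, with unchanged constants in eq.~(\ref{window}).

On $\HH$ the macroscopic observables commute. Their joint spectrum $\mathcal X$ is a compact metrizable set of classical states, on which $\Lambda=a^2$. For fixed $\tau$, the group $U(\tau)$ is strongly continuous by eq.~(\ref{window}), and $U(\tau)^\dagger QU(\tau)$ is $Q$ composed with the classical flow. To see the last point, note that the derivations (\ref{normal}) send $b$ and $\bs[f]$ to polynomials of degree at most two. Their $k$-th derivatives are thus $O(C^kk!)$. The quantum and classical Taylor series then converge for small $\tau$ and agree in the limit, and one iterates.

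\subsection{The core of the singularity}

Let $I\subset\{1,\dots,m\}$ be non empty and $\theta\in[\sqrt\hbar,1]$. For $j\in I$ put
$$y_j=Y_j/\theta,\qquad J_\theta=\Big(1+\sum_{j\in I}\sum_a(y_j^a)^\dagger y_j^a\Big)^{-1}.$$
A {\em word} is a product of macroscopic observables, components of $y_j$ and $y_j^\dagger$, and factors $J_\theta$. We give these factors the degrees $0$, $1$ and $-2$. The next lemma is proved in Section \ref{app_words}.

\begin{lemma}\label{words}
Uniformly in $\theta$, a word of degree $\le0$ is $O(1)$ and maps $\DD$ to $\DD$. Permuting its factors changes it by $O(\hbar/\theta^2)$, and moving a macroscopic factor changes it by $O(\hbar/\theta)$. A Hermitian sum of words of degree $\le2$ is at most $CJ_\theta^{-1}$.
\end{lemma}

Write $J=J_{\sqrt\hbar}$, and let $\HH_I=(\ker J)^\perp\subset\HH$. This subspace is stable under macroscopic observables, which commute with $J$ on $\HH$. It is also stable under $U(\tau)$ for fixed $\tau$. Indeed the derivative of $J^{-1}$ has degree $2$, so $U^\dagger JU$ and $J$ bound each other up to constants. On $\HH_I$ we have $Y_j=0$ for $j\in I$, because $Y_jJ=O(\sqrt\hbar)$. So the flows of these modes, for fixed times, commute there with the macroscopic observables.

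For $I=\{1,\dots,m\}$, let $\HH_\core$ be the part of $\HH_I$ on which $Q=Q(x_0)$ for all $Q$.

\begin{lemma}\label{core}
One has $\HH_\core=L^2(\C^m)\otimes\mathcal K$ for some Hilbert space $\mathcal K$, with $z_j,w_j$ acting on the first factor. For fixed $\tau$, $U(\tau)$ acts on the first factor only, as the unitary dilation $z_j\to e^{\tau_j}z_j$. The vector $\Psi$ belongs to $\HH_\core$ and induces the state $\varrho$.
\end{lemma}

\begin{proof}
Take $\theta=\sqrt\hbar$. The words $J^{-k}y_j^aJ^{k+1}$ are bounded. So $y_j$ and $y_j^\dagger$ act on the dense domain $\bigcap_kJ^k\HH_\core$ and preserve it. There $N_j=\be$, and $N_j\cdot y_j=\Lambda'(E_j)/(2a_j'^2\sqrt\hbar)$ vanishes by eq.~(\ref{window}). Hence $y_j^3=0$. The $B$ and $C$ components of $y_j$ are $z_j$ and $2w_j/a_j'$, and by eq.~(\ref{comm}) they obey the canonical relations.

The operator $J^{-1}-1$ is a sum of squares, with positive coefficients, of the real and imaginary parts of $z_j,w_j$. It is essentially self-adjoint on our domain. By Nelson's theorem \cite{Nelson}, this condition implies that the relations integrate to the Weyl relations. The Stone-von Neumann theorem then gives the tensor product, and our domain consists of the Schwartz vectors.

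On this domain $c_j/\hbar=\frac i2a_j'\,y_j\cdot y_j=-i(z_j\partial_{z_j}+\frac12)$. Dilations preserve Schwartz vectors, so they coincide with $U(\tau)$. Finally $J^{-k}\Psi\in\DD$ for every $k$. Thus $\Psi$ is a Schwartz vector with the Gaussian moments (\ref{cov}), and these determine $\varrho$.
\end{proof}

\subsection{From the core to the solitons}

Fix $I$ and signs $\eta_j$, $j\in I$. Let
$$G=\sum_{j\in I}\eta_jK_j,\qquad U_u=e^{-iuG/\hbar},\qquad V=U_{T/2},$$
and
$$y_j^{\out}=\tfrac12(y_j+i\eta_jN_j\times y_j),\qquad y_j^\inn=y_j-y_j^\out,\qquad
\Pi_\theta=\prod_{j\in I}\big(y_j^{\out\dagger}\cdot y_j^\out\big)\,J_\theta^{|I|+1}.$$
Let $F_\theta$ be $Q\Pi_\theta$, or a component of $y_j^\out\Pi_\theta$. The following two lemmas are proved in Section \ref{app_transport}.

\begin{lemma}\label{transport}
Let $\phi\in\DD$. As long as $\theta=\theta_0e^u$ lies in $[\sqrt\hbar,1]$,
$$\Big\|\frac d{du}\big(U_u^\dagger F_\theta U_u\big)\phi\Big\|\le C\Big(\theta+\frac{\sqrt\hbar}\theta\Big),$$
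with $C$ independent of $\hbar$, $\theta_0$ and $u$.
\end{lemma}

\begin{lemma}\label{classical}
Let $x$ be a classical state with $\Lambda=a^2$, and let $x_u$ be its trajectory under $G$. Then $F_{e^u}(x_u)$ has a limit $F^\mac(x)$ as $u\to-\infty$. If $\Pi^\mac(x)>0$, then $x_u$ has a limit $x_{-\infty}$, and $e^{-u}Y_j(x_u)$ has a non zero limit for each $j\in I$, at which $y_j^\inn=0$. These limits determine $x$. Conversely, if every $e^{-u}Y_j(x_u)$, $j\in I$, has a non zero limit, then $\Pi^\mac(x)>0$.
\end{lemma}

The point of Lemma \ref{transport} is that the error is integrable at both ends. Between $\theta=\sqrt\hbar e^u$ and $\theta=e^{-v}$ its integral is $O(e^{-u}+e^{-v})$. Take $\hbar\to0$ first. We obtain strong limits on $\HH$, related by $V$:
\begin{equation}\label{glue}
F^\core=\lim_{u\to\infty}U_u^\dagger F_{\sqrt\hbar e^u}U_u,\qquad
F^\mac=\lim_{v\to\infty}U_{-v}^\dagger F_{e^{-v}}U_{-v},\qquad F^\core=V^\dagger F^\mac V .
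\end{equation}
Here $F^\mac$ is the function on $\mathcal X$ given by Lemma \ref{classical}.

For fixed $u$ and $\theta=\sqrt\hbar e^u$, the operator $\Pi_\theta$ is $J_\theta$ times a bounded operator, and $J_\theta$ is a continuous function of $J$ vanishing at $0$. So $\Pi_\theta$ has range in $\HH_I$. By the properties of $\HH_I$,
\begin{equation}\label{range}
\operatorname{Ran}\Pi^\core\subset\HH_I,\qquad(Q\Pi)^\core=Q\,\Pi^\core .
\end{equation}

Let $\HH_\sol$ be the spectral subspace of the set of solitons $x(X)$ with $X\in(\C^*)^m$. The $X_j$ act on it as commuting normal operators.

\begin{proposition}\label{ehrenfest}
Let $\sigma=\sigma(\hbar)\in[-T/2,T/2]^m$. On $\HH_\sol$ one has $U(\sigma)^\dagger QU(\sigma)=Q^\sol(e^\sigma X)$, where $e^{\sigma_j}$ stands for its limit in $[0,\infty]$.
\end{proposition}

\begin{proof}
We apply the flows one at a time. If $\sigma_j$ has a finite limit, the flow is the classical one. Otherwise take $I=\{j\}$, $\eta_j=-\operatorname{sgn}\sigma_j$ and $v=|\sigma_j|$. We claim that
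\begin{equation}\label{long}
U_{-v}^\dagger QU_{-v}\,\Pi^\mac=(Q\Pi)^\mac .
\end{equation}
If $T/2-v\to\infty$, Lemma \ref{transport} gives $U_{-v}^\dagger F_{e^{-v}}U_{-v}=F^\mac$. Apply this to $F=\Pi$ and to $F=Q\Pi$. If $T/2-v$ has a finite limit $u$, write $U_{-v}=U_uV^\dagger$, and use eqs.~(\ref{glue}), (\ref{range}) and the fact that $U_u$ commutes with $Q$ on $\HH_I$. This proves the claim.

On $\{\Pi^\mac>0\}$, eq.~(\ref{long}) says that $U_{-v}^\dagger QU_{-v}$ is the function $Q(x_{-\infty})$. By eq.~(\ref{residue}) and Lemma \ref{classical}, this set contains every $x(X)$ with $X_j\in\C^*$, whatever the other coordinates in $\C P^1$. At such a point, $x_{-\infty}$ is obtained by setting $X_j$ to $0$ or $\infty$. The resulting intertwining relation extends to bounded Borel functions on $\mathcal X$, so we can go on to the next mode.
\end{proof}

\begin{proposition}\label{gluing}
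Let $I=\{1,\dots,m\}$, with any signs $\eta$. Then $V$ maps $\HH_\core$ onto $\HH_\sol$. With $\zeta_j(X)$ as in eq.~(\ref{zeta}), the operator $V^\dagger\zeta_j(X)V$ equals $z_j$ if $\eta_j=1$, and $2w_j/a_j'$ if $\eta_j=-1$.
\end{proposition}

\begin{proof}
Let $\hat\zeta_j$ denote $z_j$ or $2w_j/a_j'$ according to the sign $\eta_j$. These are commuting normal operators without kernel. Let $F(\zeta)$ be the value of $F$ when $x=x_0$, $y_j^\inn=0$, and the $y_j^\out$ have components $\zeta_j$. In particular $\Pi(\zeta)>0$ on $(\C^*)^m$.

On $\HH_\core$, at the scale $\sqrt\hbar e^u$, Lemma \ref{core} shows that $U_u^\dagger y_j^\out U_u$ is constant with component $\hat\zeta_j$, while $U_u^\dagger y_j^\inn U_u$ carries a factor $e^{-2u}$. Hence $F^\core=F(\hat\zeta)$ on $\HH_\core$. To justify the limit, apply the uniformly bounded operator $U_u^\dagger FU_u$ to $U_u^\dagger J_\theta^{-m-1}U_u\phi$, with $\phi$ a Schwartz vector, and let $u\to\infty$.

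Next, the set of $x\in\mathcal X$ with $\Pi^\mac(x)>0$ and $x_{-\infty}=x_0$ is exactly the set of solitons in $\mathcal X$ with $X\in(\C^*)^m$. Indeed, the limits in Lemma \ref{classical} then give a point $\zeta\in(\C^*)^m$. By eq.~(\ref{zeta}) exactly one soliton has the same limits, and the limits determine $x$. On this set $F^\mac=F(\zeta(X))$.

Now $\Pi^\core\HH_\core$ is dense in $\HH_\core$, and $(Q\Pi)^\core=Q(x_0)\Pi^\core$ there. By eq.~(\ref{glue}), vectors of $V\HH_\core$ have spectral measures carried by $\{\Pi^\mac>0,\ x_{-\infty}=x_0\}$. So $V\HH_\core\subset\HH_\sol$.

Conversely, let $\phi\in\HH_\sol$ and $\phi'=V^\dagger\Pi^\mac\phi=\Pi^\core V^\dagger\phi$. By eq.~(\ref{range}), $\phi'\in\HH_I$ and
$$Q\phi'=V^\dagger(Q\Pi)^\mac\phi=Q(x_0)\phi' .$$
So $\phi'\in\HH_\core$. Since $\Pi^\mac\HH_\sol$ is dense in $\HH_\sol$, the map $V$ is onto.

Finally, $V^\dagger F(\zeta(X))V=F(\hat\zeta)$ for the functions $\Pi$ and $\zeta_j\Pi$. These separate the points of $(\C^*)^m$, so the relation holds for all bounded Borel functions.
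\end{proof}

\subsection{The return map}

Let $V_+$ be the operator $V$ with all signs positive, and $V_j$ the one with only $\eta_j$ negative. Then $R_j=V_j^\dagger V_+=e^{-iTK_j/\hbar}$ is a unitary operator of $\HH_\core$. Proposition \ref{gluing} and eq.~(\ref{zeta}) give, for all $k$,
\begin{equation}\label{plus}
V_+^\dagger X_kV_+=\tfrac12\beta'(E_k)z_k .
\end{equation}
They also give
$$V_j^\dagger X_kV_j=\frac{\beta'(E_k)}{2\beta_j(E_k)^2}\,z_k\quad(k\ne j),\qquad
V_j^\dagger X_jV_j=-\frac{a_j'\prod_{l\ne j}\beta_l(E_j)^2}{\beta'(E_j)\,w_j}.$$
Since $\beta'(E_j)=\prod_{l\ne j}\beta_l(E_j)/2i\gamma_j$, the comparison yields
\begin{equation}\label{return}
R_j^\dagger z_kR_j=\beta_j(E_k)^2z_k\quad(k\ne j),\qquad R_j^\dagger w_jR_j=\Phi_j/z_j .
\end{equation}
Moreover $R_j$ commutes with every $U(\tau)$, hence with the dilations of $L^2(\C^m)$.

The dilations, together with the bounded functions of $w_j$ and of the $z_k$, $k\ne j$, act irreducibly on $L^2(\C^m)$. So conjugation by $R_j$ preserves the algebra of bounded operators on the first factor, and eq.~(\ref{return}) determines it. It is conjugation by $\FF_j$, composed with the dilations $z_k\to\beta_j(E_k)^2z_k$ for $k\neq j$.

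\subsection{The slow flow and the end of the proof}

It remains to include $U_0(t)=e^{-itH_0/\hbar}$. Let $\HH_\Psi\subset\HH_\core$ be the closed subspace generated from $\Psi$ by the bounded operators on $L^2(\C^m)$. The next lemma is proved in Section \ref{app_slow}.

\begin{lemma}\label{slow}
Let $0\le t(\hbar)\le C_0T$. Then $U_0(t)$ maps $\HH_\Psi$ into $\HH_\core$. For every bounded operator $F$ on $L^2(\C^m)$ one has $FU_0(t)=U_0(t)F^t$ on $\HH_\Psi$. Here $F^t$ is the image of $F$ under the rotations $z_j\to(\lim e^{-2it\Re E_j})z_j$.
\end{lemma}

Write $2\gamma_jt=(k_j+\frac12)T+\sigma_j$, with $|\sigma_j|\le T/2$. The integers $k_j$ are bounded, hence constant along the ultrafilter. By eq.~(\ref{split}),
$$e^{-itH/\hbar}=U(\sigma)\,V_+\,R_1^{k_1}\cdots R_m^{k_m}\,U_0(t).$$
We conjugate $Q$ by these factors in turn, using Proposition \ref{ehrenfest}, eq.~(\ref{plus}), eq.~(\ref{return}) and Lemma \ref{slow}. Since $e^{\sigma_j}e^{-2it\Re E_j}=\hbar^{k_j+1/2}e^{-2iE_jt}$, we find
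$$Q(t)\phi=Q^\sol(\hat X(t))\phi\qquad\text{for }\phi\in\HH_\Psi,$$
where the scalar factors in eq.~(\ref{X}) are replaced by their limits in $\C P^1$.

The right-hand side lies in $\HH_\Psi$ again, so the formula can be iterated for $Q_r(t_r),\dots,Q_1(t_1)$. By Lemma \ref{core}, the expectation in $\Psi$ is the trace against $\varrho$. Finally, $Q^\sol$ is continuous on $(\C P^1)^m$ and $\FF_j^{-k}z_j\FF_j^k$ has no kernel. So the operators $Q^\sol(\hat X(t))$ at finite $\hbar$ converge strongly to those just obtained. This proves Theorem \ref{main}. \qed

\section{Appendix: Estimates on words.}\label{app_words}

We prove Lemma \ref{words}. Let $\Omega=J_\theta^{-1}$, which commutes with $\mathsf N$. Let $y$ denote any component of a $y_j$ or $y_j^\dagger$. The commutator $[y,y']$ is $\hbar/\theta^2$ times a macroscopic observable, and $[y,Q]$ is $\hbar/\theta$ times one. Both factors are at most $1$.

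Let $\|\phi\|_k$ be the sum of the norms of the monomials of degree $\le k$ in the $y$'s applied to $\phi$. Sum the squared norms of the monomials of degree $k$ and reorder the factors. The result is bounded by $C\langle\phi,\Omega^k\phi\rangle$ plus terms of degree $\le2k-1$. Hence
$$\|\phi\|_k^2\le C\langle\phi,\Omega^k\phi\rangle+C\|\phi\|_k\|\phi\|_{k-1}.$$
By induction, $\|\phi\|_k$ is equivalent to $\|\Omega^{k/2}\phi\|$, uniformly in $\theta$ and $\hbar$.

In the scale of norms $\|\Omega^{k/2}\cdot\|$, a macroscopic observable therefore has order $0$ and $y$ has order $1$. This holds for $k\ge0$ by the above, and for $k<0$ by duality. Since $J_\theta$ has order $-2$, a word of degree $d$ has order $d$. This gives both bounds of the lemma.

The statement on permutations follows from the commutators above and from $[J_\theta,\cdot\,]=-J_\theta[\Omega,\cdot\,]J_\theta$. Lastly, by eq.~(\ref{lax}), $\partial_{\Lambda(\lambda)}$ does not raise the degree when $\lambda\ne E_j,\bar E_j$. So bounded words preserve eq.~(\ref{window}) away from these points, and near them by the maximum principle.

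\section{Appendix: Transport between scales.}\label{app_transport}

Let $\nabla=\partial_G+\theta\partial_\theta$. Write $[d]$ for a sum of words of degree $\le d$. By eq.~(\ref{normal}), the derivative of a macroscopic observable contains a factor $Y_k$ or $Y_k^\dagger$ with $k\in I$. Also $\partial_GY_j-i\eta_jN_j\times Y_j$ is quadratic in these factors. Dropping the index $j$, and up to reordering,
\begin{equation}\label{nabla}
\begin{gathered}
\nabla Q=\theta[1],\qquad\nabla y=-2y^\inn+\theta[2],\\
\nabla y^\out=\tfrac12\big((N\cdot N-1)\,y-(N\cdot y)\,N\big)+\theta[2].
\end{gathered}
\end{equation}
The last formula uses $N\times(N\times y)=(N\cdot y)N-(N\cdot N)y$. Differentiating $\Lambda$ at $E$ gives three exact identities:
\begin{equation}\label{relations}
y\cdot y=\frac{\Lambda(E)}{a'^2\theta^2},\qquad N\cdot y=\frac{\Lambda'(E)}{2a'^2\theta},\qquad
N\cdot N-1=\frac{\Lambda''(E)-2a'^2}{2a'^2}-\theta\,\frac{y\cdot\bL''(E)}{a'}.
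\end{equation}
On $U_u\phi$, the three numerators containing $\Lambda$ are $O(\hbar)$, by eq.~(\ref{window}) and Cauchy's formula. The same holds for their adjoints.

\begin{proof}[Proof of Lemma \ref{transport}]
We must bound $\nabla F$ on $U_u\phi$. Since $F$ has degree $\le-1$, the terms with an explicit $\theta$ in eq.~(\ref{nabla}) contribute $O(\theta)$. Reordering costs $O(\hbar/\theta^2)$.

In a word of degree $\le-1$ which contains $y\cdot y$, $N\cdot y$, $N\cdot N-1$ or one of their adjoints, move this factor to the right and use eq.~(\ref{relations}). The result is $O(\theta+\hbar/\theta^2)$. This disposes of the terms coming from $\nabla y^\out$.

The remaining terms come from $\nabla J_\theta=-J_\theta(\nabla\Omega)J_\theta$. Each has degree $\le-1$ and contains a component of some $y_j^\inn$ or of its adjoint. Because of $\Pi$, it also contains a component of $y_j^\out$ with the same $j$. For a word $Z$, replacing a factor by its adjoint changes $Z^\dagger Z$ only by a reordering. So at the cost of $O(\sqrt\hbar/\theta)$ in norm, we may assume that both components appear without adjoint.

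For commuting variables, $y^{\out,a}y^{\inn,b}$ belongs to the ideal generated by $y\cdot y$, $N\cdot y$ and $N\cdot N-1$. Indeed, modulo this ideal one has $(N\times y)\times y=0$ and $(N\times y)\otimes(N\times y)=-y\otimes y$. These identities kill the antisymmetric and the symmetric part of the product. They are homogeneous of degree two in $y$, so we are back in the previous case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{classical}]
The same computation with $\hbar=0$ and $\theta=e^u$ gives $|\nabla F|\le C\theta$. So $F^\mac(x)$ exists. By eq.~(\ref{relations}) with $\Lambda=a^2$, eq.~(\ref{nabla}) becomes
$$\dot x=e^uf_1(x,y),\qquad\dot y^\out=e^uf_2(x,y),\qquad\dot y^\inn=-2y^\inn+e^uf_3(x,y).$$
The $f_i$ are Lipschitz on bounded sets, if $x$ is measured by the supremum of its Lax vector on a small contour around $[-W,W]$.

Suppose that $y$ stays bounded as $u\to-\infty$. Then $x$ and $y^\out$ converge and $y^\inn\to0$. In that case $\Pi^\mac(x)>0$ if and only if all the limits of the $y_j$ are non zero. On the other hand $\Pi^\mac(x)>0$ forces $y$ to be bounded, since $\Pi$ has negative degree.

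Finally, let two bounded solutions have the same limits. Integrating the system from $-\infty$, their distance satisfies $\delta(u)\le C\int_{-\infty}^ue^{u'}\delta(u')\,du'$. Hence $\delta=0$.
\end{proof}

\section{Appendix: The slow flow.}\label{app_slow}

We prove Lemma \ref{slow}. Choose $\kappa>0$ smaller than every $\gamma_j$, with $12\kappa C_0\le1$. Let $\mathcal R$ be a rectangle $|\Re\lambda|\le W'$, $|\Im\lambda|\le\kappa$. Take $W'>W$ so large that, for small $\hbar$, the only zeros of $a$ outside $\mathcal R$ are the $2m$ points $E\in\{E_j,\bar E_j\}$, and $1/a$ is uniformly bounded on $\partial\mathcal R$. Put $Y_E=\bL(E)/a'(E)$ and
$$\xi(\lambda)=\frac{\bL(\lambda)}{a(\lambda)}-\be=\xi_0(\lambda)+\sum_E\frac{Y_E}{\lambda-E}.$$
Then $\xi_0$ is holomorphic outside $\mathcal R$ and vanishes at infinity. We regard $\xi=(\xi_0,(Y_E))$ as a vector with operator coefficients in $\mathcal E_0\oplus\C^{6m}$. Here $\mathcal E_0$ is the closure of such functions in $L^2(\partial\mathcal R;\C^3)$.

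By eqs.~(\ref{lax}), (\ref{normal}) and (\ref{split}),
$$\partial_{H_0}\xi=2\lambda\be\times\xi+\mathbf m\times(\be+\xi),\qquad\mathbf m=2\bb+\sum_E\frac{2i\Im E\;Y_E}{\lambda-E}.$$
The vector $\bb$ is the transverse part of $\lim_{\lambda\to\infty}\lambda\xi$. So the linear part $D$ of this equation is
$$Y_E\mapsto2\Re E\;\be\times Y_E,\qquad\xi_0\mapsto2\be\times\big(\lambda\xi_0-\lim_{\lambda\to\infty}\lambda\xi_0\big).$$
The first map generates rotations. The map $\xi_0\mapsto\lambda\xi_0-\lim\lambda\xi_0$ is bounded on $\mathcal E_0$, and its resolvent at $\mu\notin\mathcal R$ is $\xi_0\mapsto(\xi_0(\lambda)-\xi_0(\mu))/(\lambda-\mu)$. So the spectrum of $D$ lies in the strip $|\Re|\le2\kappa$. We use on $\mathcal E_0$ the equivalent Hilbert norm whose square is $\int_0^\infty e^{-5\kappa u}\|e^{uD}\xi_0\|^2du$. Then $D+D^*\le5\kappa$.

Let $\mathcal Q=\xi^\dagger\xi$ be the corresponding positive operator. It is $O(1)$ and commutes with $\mathsf N$. In $\mathbf m\times\xi$ the double poles cancel. So this term is a finite sum of bounded maps applied to symmetrized products $\omega\xi$, with $\omega$ a bounded linear form in $\xi$. We have $\omega^\dagger\omega\le C\mathcal Q$, and the commutators $[\omega,\xi]$ and $[\mathcal Q,\xi]$ are $O(\hbar)$. Therefore $\|\omega\xi\phi\|^2\le C\langle\phi,(\mathcal Q^2+\hbar)\phi\rangle$. The Cauchy-Schwarz inequality then gives, on $\HH_\hbar^{(r)}$,
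$$\partial_{H_0}q\le6\kappa q+C_1q^2,\qquad q=\mathcal Q+C_2\hbar,$$
for suitable constants $C_1,C_2$. With $c=C_1/6\kappa$ it follows that
$$\partial_{H_0}\frac q{1+cq}=(1+cq)^{-1}(\partial_{H_0}q)(1+cq)^{-1}\le6\kappa\,\frac q{1+cq}.$$
Since $q$ is bounded, we obtain $U_0(t)^\dagger qU_0(t)\le Ce^{6\kappa t}q$.

Take $I=\{1,\dots,m\}$ and $\theta=\sqrt\hbar$. Let $\mathcal A$ be the $*$-algebra generated by $J$, $y_j^aJ$ and $(y_j^a)^\dagger J$. On $\HH_\core$, $J$ is the resolvent of a harmonic oscillator, so $\mathcal A$ is strongly dense in the bounded operators on $L^2(\C^m)$. Let $\phi\in\mathcal A\Psi$. Then $\|\xi\phi\|=O(\sqrt\hbar)$ by Section \ref{vicinity} and Lemma \ref{words}. Hence
\begin{equation}\label{small}
\|\xi\,U_0(t)\phi\|=O(\hbar^{1/4})\qquad\text{for }0\le t\le C_0T .
\end{equation}
In particular $Q=Q(x_0)$ on $U_0(t)\phi$ in the limit.

By eqs.~(\ref{lax}) and (\ref{normal}),
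$$\partial_{H_0}y_j=2\Re E_j\;\be\times y_j+\omega_j\times y_j,$$
where $\omega_j$ is a combination of $\bb$, $N_j-\be$ and the $Y_E$. Its components are bounded linear forms in $\xi$. The first term is the rotation of the lemma, and it leaves $J$ invariant. For $F\in\mathcal A$, let $F^t$ be its image under this rotation for the time $t$. Differentiate $U_0(t')^\dagger F^{t-t'}U_0(t')\phi$ with respect to $t'$. The rotation terms cancel. In the others we move $\omega_j$ or $\omega_j^\dagger$ to the right, at the cost $O(\sqrt\hbar)$, and use eq.~(\ref{small}). This gives
$$\|FU_0(t)\phi-U_0(t)F^t\phi\|=O(T\hbar^{1/4})\longrightarrow0 .$$
Taking $F=J$ shows that $U_0(t)\HH_\Psi\subset\HH_I$, hence $U_0(t)\HH_\Psi\subset\HH_\core$. The relation extends to all bounded $F$ by strong density. \qed

\end{document}
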